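\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\begin{center}
{\large\bf On the $R$-matrices of $U_q\widehat{\g}$ at roots of unity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that, for irreducible finite dimensional representations $V,W$ of an
untwisted quantum loop algebra at a root of unity, $V\ot W$ and $W\ot V$ have
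the same composition factors if and only if the central characters of $V$ and
$W$ commute. The Lie algebra is arbitrary, and the representations may be cyclic
and need not be generic. The order of the root is odd and satisfies the
conditions of Beck and Kac.

We also classify all irreducible representations by a rational loop and a
divisor. If the divisors are separated, the tensor product is irreducible and
commuting loops give a unique $R$-matrix. For $sl_2$ a nonzero intertwiner exists
for every commuting pair.
\end{abstract}

\section{Introduction}

Trigonometric solutions of the Yang-Baxter equation arise as isomorphisms
$V\ot W\to W\ot V$ between representations of a quantum affine algebra. For
generic $q$ the universal $R$-matrix supplies such an isomorphism for almost all
values of the spectral parameter, and the Grothendieck ring is commutative
\cite{FR}.

At a root of unity the algebra has a large center, whose spectrum is a
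noncommutative group. An intertwiner can exist only if the central characters of
$V$ and $W$ commute in this group. For cyclic representations of $sl_2$ this
condition gives the curve of the chiral Potts model \cite{BS}. Further examples
are known for $gl_n$ \cite{BKMS,DJMM} and $A_2^{(2)}$ \cite{DJMM2}.

Hakobyan and Sedrakyan \cite{HS}, building on Reshetikhin \cite{Re}, renormalized
the universal $R$-matrix of $U_q\widehat{sl}_2$ and obtained from it the
intertwiners of semicyclic evaluation modules. They expected the necessary
condition to be sufficient for cyclic modules too, and asked about other algebras.
Gavarini \cite{Ga} extended their formal automorphism and the action on Verma
modules to all untwisted types, but this does not give operators on cyclic
modules. The most general existence theorem known to us is Tarasov's \cite{Ta}. It
proves sufficiency for a generic class of representations of $sl_n$ type, which it
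also classifies. For arbitrary $\g$, Beck and Kac \cite{BK} determined which central
characters occur and classified the modules whose central character is diagonal.
They left the full classification open, even for $sl_2$.

Our goal is to treat all untwisted types and all irreducible modules. We classify
these modules and prove that commutation of the central characters is necessary and
sufficient for $V\ot W$ and $W\ot V$ to have the same composition factors. In
particular it is the exact condition for an $R$-matrix to exist whenever $V\ot W$ is
irreducible, and we give an explicit sufficient condition for irreducibility.

In section 2 we recall the results of \cite{BK} and study the diagonal case.

In section 3 we move representations along symplectic leaves by the $q$-exponents
from which the universal $R$-matrix is built. That representations can be moved in
this way is the idea of the quantum coadjoint action \cite{DKP,BK}. The new point
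is that the motion has no monodromy. This reduces tensor products to the diagonal
case and leads to the classification (Theorem \ref{main}).

In section 4 we obtain the $R$-matrices. They satisfy the Yang-Baxter equation up
to a root of unity, which equals $1$ in irreducible families of odd dimensional
modules. For $sl_2$ we prove that the condition is sufficient for a nonzero
intertwiner to exist, with no further hypothesis on the modules.

The last section lists what remains open.

\section{The diagonal case}

\subsection{The algebra and its Drinfeld generators}

Let $\g$ be a simple Lie algebra of rank $n$ and $G$ its adjoint group, with maximal
torus $T$ and opposite Borel subgroups $B_\pm$. Let $Q,Q^\vee,P^\vee$ be the root,
coroot and coweight lattices. The quantum loop algebra has generators
$E_i,F_i,K_i^{\pm1}$, $0\le i\le n$, the usual relations at level zero, and
$$
\Delta E_i=E_i\ot1+K_i\ot E_i,\quad \Delta F_i=F_i\ot K_i^{-1}+1\ot F_i,\quad
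\Delta K_i=K_i\ot K_i .
$$
We denote by $U$ its specialization, without divided powers, at a primitive $N$-th
root of unity $q=\ve$, and by $S$ the antipode. We put $q_i=q^{d_i}$,
$\ve_i=\ve^{d_i}$. As in \cite{BK}, we assume throughout that
\begin{quote}
$N>1$ is odd, and is prime to $n+1$ for $A_n$ and $C_n$, to $2n-1$ for $B_n$, to
$n-1$ for $D_n$, and to $3$ for $E_6$ and $G_2$.
\end{quote}
All modules are finite dimensional. We identify the class $[M]$ in the Grothendieck
group with the character $\tr_M\in U^*$. The algebra is $Q$-graded, the weight of
$E_0$ being minus the highest root, so $T$ acts on it by Hopf automorphisms.

$U$ is also generated by the $K_i^{\pm1}$ and the Drinfeld generators
$x^\pm_{i,k}$, $1\le i\le n$, where $x^+_{i,0}=E_i$, $x^-_{i,0}=F_i$. With commuting
elements $h_{i,r}$ and
$$
\psi_i^\pm(z)=\sum_{k\ge0}\psi^\pm_{i,\pm k}z^{\pm k}
=K_i^{\pm1}\exp\Big(\pm(q_i-q_i^{-1})\sum_{r>0}h_{i,\pm r}z^{\pm r}\Big)
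$$
one has
\begin{equation}\label{drin}
[h_{i,r},x^\pm_{j,k}]=\pm\frac{[ra_{ij}]_{q_i}}{r}x^\pm_{j,k+r},\qquad
[x^+_{i,k},x^-_{j,m}]=\delta_{ij}\frac{\psi^+_{i,k+m}-\psi^-_{i,k+m}}{q_i-q_i^{-1}} .
\end{equation}
Put $x_i^+(z)=\sum_{k\ge0}x^+_{i,k}z^k$. We need two formulas
(\cite[Prop.~7.1]{Da}, \cite[Prop.~2.2]{Ch}):
\begin{align}
\Delta\psi_i^\pm(z)&=\psi_i^\pm(z)\ot\psi_i^\pm(z)+\dots,\label{cop1}\\
\Delta x_i^+(z)&=x_i^+(z)\ot1+\psi_i^+(z)\ot x_i^+(z)+\dots\label{cop2}
\end{align}
In the omitted terms the second factor has weight in $Q_+\setminus\{0\}$,
respectively in $Q_+\setminus\{0,\alpha_i\}$. We also use the antilinear
antiinvolution $\iota$ of $U$ given by $E_i\leftrightarrow F_i$,
$K_i\mapsto K_i^{-1}$. It sends $x^\pm_{i,k}$ to $x^\mp_{i,-k}$ and reverses the
comultiplication.

The following decomposition is familiar from $q$-characters \cite{FR,MY}. On a
module, the operators $x^\pm_{j,k}$ with fixed $j$ and sign span a finite
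dimensional space. The shift $\sigma:x^\pm_{j,k}\mapsto x^\pm_{j,k+1}$ is well defined
and invertible on it, because $\sigma^{\pm1}$ are multiples of $\ad\,h_{j,\pm1}$. In
particular the modes with $k>0$ span this space. Let $x^\pm_{j,k}[a]$ be the
component of $x^\pm_{j,k}$ on which $\sigma$ has generalized eigenvalue $a^{-1}$.
Then $x_j^+(z)$ is rational and vanishes at infinity, and its polar part at $a$ is
formed by the $x^+_{j,k}[a]$. From (\ref{drin}) we get:
\begin{itemize}
\item $\psi_i^\pm(z)$ are expansions of one rational function $\psi_i(z)$.
\item $x^+_{i,k}[a]$ and $x^-_{j,m}[b]$ commute unless $i=j$ and $a=b$. In that case
the commutators span the same space as the coefficients of the polar part of
$\psi_i$ at $a$.
\item Conjugation by $\psi_i(z)$ acts on the $x^\pm_{j,k}$ as
\begin{equation}\label{conj}
\Big(\ve_i^{a_{ij}}\,\frac{1-\ve_i^{-a_{ij}}z\sigma}{1-\ve_i^{a_{ij}}z\sigma}\Big)^{\pm1}.
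\end{equation}
\end{itemize}
Joint eigenvalues $\Psi=(\Psi_i(z))$ of the $\psi_i(z)$ are called \emph{loop
weights}. By (\ref{conj}), $x^\pm_{j,k}[a]$ multiplies them by $A_{j,a}^{\pm1}$,
where $A_{j,a}$ is a tuple whose $j$-th entry has a zero at $\ve_j^2a$.

An \emph{orbit} is a fibre of the map $\pi(z)=z^N$ on $\C^*$. A \emph{divisor} is a
finite sum of points of $\C^*$ with coefficients in $P^\vee$, and its degree is the
sum of the coefficients. We put $\dv\Psi=\sum_i\omega_i^\vee\,\dv\Psi_i$. Two
divisors are \emph{separated} if no orbit meets both supports.

\subsection{The center and the group of rational loops}

Let $\Omega$ be the group of $g\in G(\C(t))$ that are regular at $0$ and $\infty$
and have $g(0)\in B_+$, $g(\infty)\in B_-$ with mutually inverse components in $T$.
We use the following results of Beck and Kac. They work with the weight lattice and
the simply connected group. As $N$ is prime to the order of the center of that
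group, passing to the root lattice just replaces it by $G$.

\smallskip
{\bf (A)} \cite[Prop.~2.3, Thms.~5.3, 6.6]{BK} The center $Z$ of $U$ is a Hopf
subalgebra and contains $E_i^N,F_i^N,K_i^N$. Its spectrum is the group of pairs of
formal loops at $0$ and $\infty$ satisfying the above conditions. The central
characters of irreducible modules form exactly the subgroup $\Omega$.

A \emph{$g$-module} is a module on which $Z$ acts by $g\in\Omega$. The tensor product
of a $g_1$-module and a $g_2$-module is a $g_1g_2$-module.

\smallskip
{\bf (B)} \cite[\S4, Thm.~5.3]{BK} For $f\in Z$ let
$\delta_f(a)=[\tilde f,\tilde a]/(q-\ve)$, where $\tilde f,\tilde a$ are lifts to
generic $q$. This derivation of $U$ is defined up to an inner one. The bracket
$\delta_f(f')$ on $Z$ is, up to a constant, that of the Manin triple in which
$\g[t,t^{-1}]$ is dual to the Lie algebra of ${\rm Spec}\,Z$.

Hence \cite{LW} the Poisson tensor sends the left invariant form given by
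$y\in\g[t,t^{-1}]$ to the dressing field $gy-y'g$. Here $y'\in\g[t,t^{-1}]$ is
determined by tangency to the group.

\smallskip
{\bf (C)} \cite[Thm.~6.3, \S6.5]{BK} The irreducible modules whose loop is
\emph{diagonal}, that is $T$-valued, are highest weight modules $L(\Psi)$. They
correspond bijectively to the tuples of rational functions regular at $0,\infty$
with $\Psi_i(0)\Psi_i(\infty)=1$. The loop of $L(\Psi)$ is given by
\begin{equation}\label{norm}
\alpha_i(g(z^N))=\prod_{k=0}^{N-1}\Psi_i(\ve^kz).
\end{equation}
We fix the identification in (A), using the Chevalley involution and a rescaling of
$t$ if necessary, so that (\ref{norm}) holds in this form.

\smallskip
$L(\Psi)$ is isomorphic to its twists by $T$, so it is $Q$-graded. For diagonal $g$
put $\dv g=\sum\omega_i^\vee\,\dv\alpha_i(g)$. Every divisor of degree zero occurs in
this way. Since $N$ is odd, each divisor $B$ with $\pi_*B=\dv g$ comes from exactly
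one $\Psi$ satisfying (\ref{norm}) and $\Psi_i(0)\Psi_i(\infty)=1$. We then also
write $L(g,B)$ for $L(\Psi)$.

Let $\OO_s$ be the completed local ring at $s\in\C^*$. A loop $g$ lies in
$G(\OO_s)(t-s)^{\lambda_s}G(\OO_s)$ for a unique dominant $\lambda_s\in P^\vee$. We call
$\lambda(g)=\sum\lambda_s[s]$ the \emph{type} of $g$. Its degree lies in $Q^\vee$,
because the classes in $\pi_1(G)$ of the restrictions of $g$ to small circles around
the singular points add up to zero. Put
$$
\Gr^\lambda=\prod_sG(\OO_s)\backslash G(\OO_s)(t-s)^{\lambda_s}G(\OO_s),\qquad
p(g)=(G(\OO_s)g)_s .
$$
We use standard facts about affine Grassmannians \cite{Ku,Zhu}. The closure
$\overline{\Gr}{}^\lambda$ is irreducible and normal, and its boundary has
codimension at least two. The convolution variety for $\lambda,\mu$ is irreducible,
and its proper map to $\overline{\Gr}{}^{\lambda+\mu}$ is an isomorphism over
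$\Gr^{\lambda+\mu}$.

A point of $\overline{\Gr}{}^\lambda$ is a $G$-bundle on $\mathbb P^1$ trivialized
off the support of $\lambda$. It has the form $p(g)$ exactly when the bundle is
trivial and the flags $B_+$ at $0$ and $B_-$ at $\infty$ are opposite in a global
trivialization. These conditions are open, also when the points $s$ move. They
determine $g$, locally holomorphically, up to left multiplication by
$T_2=\{\zeta\in T:\zeta^2=1\}$. So the sets $\Omega_\lambda\subset\overline\Omega_\lambda$
of loops with $p(g)$ in $\Gr^\lambda$, respectively $\overline{\Gr}{}^\lambda$, are
$T_2$-coverings of open subsets of these varieties.

\subsection{Tensor products of highest weight modules}

\begin{lemma}\label{poles}
If $a$ is a pole of $\Psi_i$, then $\Psi A_{i,a}^{-1}$ is a loop weight of $L(\Psi)$.
If the orbit of $a$ does not meet the support of $\dv\Psi$, then all $x^\pm_{j,k}[a]$
vanish on $L(\Psi)$.
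\end{lemma}

\begin{proof}
Let $v_0$ be the highest vector. In the first case some
$x^+_{i,k}[a]x^-_{i,m}[a]v_0$ is nonzero, which gives the claim.

For the second, let $\Sigma$ be the union of the orbits meeting $\dv\Psi$. Let $L'$ be
spanned by products of operators $x^-[b]$, $b\in\Sigma$, applied to $v_0$. By
(\ref{conj}), $L'$ is stable under $\psi_i(z)$, whose poles on $L'$ lie in $\Sigma$.
So $L'$ is stable under all $x^+$, and is killed by $x^+[a]$ for $a\notin\Sigma$. For
such $a$ and $v\in L'$ we have $x^+x^-[a]v=x^-[a]x^+v$. By induction on the depth of
$v$, the vector $x^-[a]v$ is singular and not of top weight, hence zero. Thus
$L'=L(\Psi)$.
\end{proof}

\begin{lemma}\label{diag}
The modules $L(\Psi)\ot L(\Psi')$ and $L(\Psi')\ot L(\Psi)$ have the same composition
factors, one of which is $L(\Psi\Psi')$. Their loop weights are the products of
those of the factors. If $\dv\Psi$ and $\dv\Psi'$ are separated, both modules are
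irreducible.
\end{lemma}

\begin{proof}
The first part is the argument of \cite{FR}. Count the loop weights together with
the $Q$-grading. By (\ref{cop1}) this character is multiplicative. The characters of
the graded simple modules are linearly independent, as their top terms are distinct.

For the last part we follow the method of \cite{CP}. Let $v$ be a homogeneous
singular vector of $L(\Psi)\ot L(\Psi')$. Take its components whose first factor has
greatest height. By (\ref{cop2}) they are killed by all $x^+\ot1$. Hence
$v=v_0\ot w+\dots$ with $w\neq0$, and in the remaining terms the first factor is
lower. The component of $\Delta x_i^+(z)v=0$ in $v_0\ot L(\Psi')$ reads
$$
\Psi_i(z)\,v_0\ot x_i^+(z)w+\sum_mx_i^+(z)v_m\ot w_m=0,
$$
where the $v_m$ have weight $-\alpha_i$. By Lemma \ref{poles} the poles of $x_i^+(z)w$
lie in orbits meeting $\dv\Psi'$. There the second sum is regular and $\Psi_i$ is
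invertible. So $x_i^+(z)w$ has no poles and vanishes. Thus $w$ is the highest vector,
and every nonzero submodule contains the top vector.

The $\iota$-dual of our module is again a product of two modules $L(\cdot)$, with
divisors reflected by $z\mapsto1/\bar z$ and so still separated. Applying the same
result to it shows that the top vector generates.
\end{proof}

\section{The general case}

\subsection{The $q$-exponent at roots of unity}

Let $X$ be one of the elements $E_i$, $K_iF_i$, $0\le i\le n$, and let $K=K_i$. Then
$\Delta X^N=X^N\ot1+K^N\ot X^N$. Put
$$
\xi=X^NK^{-N},\qquad \partial=\gamma K^{-N}\delta_{X^N},\qquad
\partial'=\gamma K^{-N}\delta_{K^N},
$$
where the constant $\gamma$ is chosen so that $\partial K^N=X^N$. Then
$\partial\xi=-\xi^2$. The derivation $\partial$ shifts weights by $\pm N\alpha_i$,
and $\partial'$ generates a subgroup of $T$. From the formula for $\Delta X^N$ and
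from $S(X^N)=-\xi$ we get, up to commutators,
\begin{equation}\label{der}
\begin{gathered}
\Delta\partial=(\partial\ot K^{-N}+1\ot\partial+\partial'\ot\xi)\Delta,\qquad
\Delta\partial'=(\partial'\ot1+1\ot\partial')\Delta,\\
\partial S=S(K^N\partial-X^N\partial').
\end{gathered}
\end{equation}
The forms $K^{-N}dX^N$ and $K^{-N}dK^N$ are left invariant. By (B), $\partial$ acts on
$Z$ as the dressing field of an element $y_X$, and the $y_X$ are nonzero multiples
of the $2n+2$ Chevalley generators of $\g[t,t^{-1}]$. Similarly $T$ acts on loops by
conjugation.

Each $\zeta\in T_2$ is the loop of a one dimensional module $J_\zeta$. The module
$J_\zeta\ot M$ is the twist of $M$ by the automorphism that multiplies $E_j$ and $K_j$
by $\alpha_j(\zeta)$ and fixes $F_j$. Let $U^\ev$ be the subalgebra fixed by these
automorphisms. It is stable under $\partial$, and $U=ZU^\ev$ because $N$ is odd. The
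\emph{even character} of a $g$-module $M$ is $\tau=\tr_M|_{U^\ev}$. It determines
$p(\tau):=p(g)$, and together with $g$ it determines $[M]$.

\begin{lemma}\label{move}
For $a\in U^\ev$ there is $a(u)\in U^\ev[u,(1+u\xi)^{-1}]$ such that
$\tau(e^{u\partial}a)=\tau(a(u))$ as power series, for every even character $\tau$.
If $1+u\xi(g)\ne0$, then $\Phi_X^u\tau:a\mapsto\tau(a(u))$ is the even character of a
module of the same dimension. These \emph{moves} are invertible and preserve
irreducibility, and
$$
p(\Phi^u_X\tau)=p(\tau)\exp(uy_X).
$$
\end{lemma}

\begin{proof}
The automorphism $E_j\mapsto K_jF_j$, $F_j\mapsto E_jK_j^{-1}$, $K_j\mapsto K_j$,
$q\mapsto q^{-1}$ reduces the first two assertions to $X=E_i$. As in
\cite{Re,HS,Ga}, we conjugate by the $q$-exponent
$$
e(x)=\sum_{k\ge0}\frac{x^k}{(1-q_i^2)\cdots(1-q_i^{2k})}
=\exp\sum_{m>0}\frac{x^m}{m(1-q_i^{2m})},\qquad \theta_r={\rm Ad}\,e(rX).
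$$
The ratio $\rho(x)=e(q_ix)/e(x)$ is regular at $q=\ve$ and satisfies
$\rho(x)\rho(q_ix)=1-x$. Hence at $q=\ve$
$$
\rho(x)=(1-x^N)^{-1/2}\prod_{k=0}^{(N-1)/2}(1-\ve_i^{2k}x).
$$
If $K_iaK_i^{-1}=q_i^ma$, put $(\ad_qX)a=Xa-q_i^maX$. The $q$-binomial theorem gives
$$
\theta_r(a)=\sum_{k\ge0}\frac{r^k(\ad_qX)^ka}{(1-q_i^2)\cdots(1-q_i^{2k})}\cdot
\frac{e(q_i^mrX)}{e(rX)} .
$$
The sum stops at $k=-a_{ij}$ for $a=E_j$, $j\neq i$, and at $k=2$ for $a=F_i$. Both
numbers are less than $N$. The elements $E_i$ and $F_j$, $j\ne i$, are fixed, and
$\theta_r(K_j)=K_je(q_i^{-a_{ij}}rX)/e(rX)$. So $\theta_r$ specializes to an
automorphism of $U[[r]]$. With $\eta=(1-r^NX^N)^{1/2}$, it sends $F_j$ into
$U[r,\eta^{\pm2}]$, and $E_j,K_j^{\pm1}$ into $\eta^{a_{ij}}U[r,\eta^{\pm2}]$. In
particular $\theta_r(U^\ev)\subset U[r,\eta^{\pm2}]$ and $\theta_r(K^N)=K^N\eta^{-2}$.

Next, $r\,d\theta_r/dr=\theta_r\circ\ad\sum_m(rX)^m/(1-q_i^{2m})$. At $q=\ve$ the terms
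with $N\nmid m$ are inner, and the others add up to a constant multiple of
$r^N\eta^{-2}\delta_{X^N}$. Hence $\varphi_r=\tr_M\circ\theta_r$ satisfies
$$
d\varphi_r/dr=N\,K^N(g)\,r^{N-1}\eta^{-4}\,\varphi_r\circ\partial ,
$$
the constant being found from the action on $K^N$. Therefore
$$
\tr_M\circ\theta_r=\tr_M\circ e^{u\partial},\qquad u=K^N(g)\,r^N\eta^{-2}.
$$
The right side depends only on $r^N$. So we obtain $a(u)$ by averaging $\theta_r(a)$
over $r\mapsto\ve r$, substituting $r^N=uK^{-N}(1+u\xi)^{-1}$ and
$\eta^{-2}=1+u\xi$, and taking the even part. For a given $u$ with
$1+u\xi(g)\neq0$ we choose corresponding values of $r$ and $\eta$. Then $\theta_r$
defines a new action of $U$ on the space $M$. The center still acts by scalars, since
$\theta_r(Z)\subset Z[[r]]$.

The rational curve $\tau_u=\Phi_X^u\tau$ satisfies $d\tau_u/du=\tau_u\circ\partial$ near
$0$, hence on its whole domain. Taking Taylor series gives
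$\Phi_X^{u'}\Phi_X^u=\Phi_X^{u+u'}$. So moves are invertible, and being additive they
preserve irreducibility. By (B), $p(\tau_u)\exp(-uy_X)$ is locally constant in $u$,
and the domain is connected.
\end{proof}

\subsection{Families of representations}

\begin{lemma}\label{count}
The class $[V\ot V^*]$ is unchanged by moves and by twists by $T$. There are at most
countably many irreducible $g$-modules $V$ with a given class $[V\ot V^*]$.
\end{lemma}

\begin{proof}
$V\ot V^*$ has trivial loop. By (C) its composition factors are graded, so its
character vanishes on elements of nonzero weight and is $T$-invariant. Replacing $V$
by $J_\zeta\ot V$ only twists $V\ot V^*$ by $\zeta$, so the class depends only on the
even character.

For small $u$ let $\varphi_u=\tr_V\circ e^{u\partial}$, with loop $g_u$, and
$\Pi_u=(\varphi_u\ot\varphi_uS)\Delta$. From (\ref{der}), using
$X^N(g^{-1})=-\xi(g)$ and $\xi(g^{-1})=-X^N(g)$, we get
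$$
d\Pi_u/du=K^{-N}(g_u)\,\Pi_u\circ\partial+\xi(g_u)\,\Pi_u\circ\partial' .
$$
If $a$ has weight zero, then $\partial'a=0$ and $\partial a$ has nonzero weight. So
$\Pi_u$ is locally constant, and hence constant along the whole move.

For the second assertion fix one such module $V_0$. The product
$$
[V_0^*\ot V]\,[V^*\ot V_0]=[V_0^*]\,[V\ot V^*]\,[V_0]
$$
does not depend on $V$, and both factors on the left have trivial loop. By Lemma
\ref{diag}, the ratios of loop weights of $V_0^*\ot V$ lie in a fixed finite set. Let
$L(\Psi)$ be a composition factor of $V_0^*\ot V$. By (\ref{norm}), each orbit
meeting $\dv\Psi$ contains a pole $a$ of some $\Psi_i$. By Lemma \ref{poles},
$A_{i,a}$ is one of the ratios. So $\dv\Psi$ is supported on a fixed finite set, which
leaves countably many $\Psi$. Finally $V$ embeds in $V_0\ot V_0^*\ot V$, so it is a
composition factor of some $V_0\ot L(\Psi)$.
\end{proof}

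A \emph{family} is an equivalence class of irreducible even characters under moves.
Its members have one and the same type $\lambda$. A map from a variety to a family is
called regular if its value on each $a\in U^\ev$ is a regular function. By Lemma
\ref{count}:
\begin{quote}
$(*)$ a regular map from an irreducible variety to a family is constant if its
composition with $p$ is constant.
\end{quote}

\begin{prop}\label{family}
For a family $\F$ of type $\lambda$, the map $p:\F\to p(\Omega_\lambda)$ is a
bijection with regular inverse.
\end{prop}

\begin{proof}
A word $w=(X_1,u_1)\cdots(X_m,u_m)$ defines a composition of moves $\Phi^w$ and an
element $\gamma(w)=\prod\exp(u_jy_{X_j})$. Call $w$ admissible at
$x\in p(\Omega_\lambda)$ if all its moves are defined. This is an open condition on
$x$ and the $u_j$. Since $\partial\xi=-\xi^2$, the function $\xi$ is not a nonzero
constant on $p(\Omega_\lambda)$. Hence any fixed word is admissible on a dense open
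set.

The elements $\gamma(w)$ act transitively on $\Gr^\lambda$, through a connected
algebraic group. This group is a finite product of the generating one parameter
subgroups. So for some sequences $X_1,\dots,X_m$, which we call long, the map
$u\mapsto x\gamma(w(u))$ is onto for each $x$. It follows that $p(\F)$ is dense.

For large $k$ the unipotent radical $H$ of $B_+(\prod_s\OO_s/(t-s)^k)$, taken with
respect to the roots of $G$, has a dense orbit on $\Gr^\lambda$. As a variety it is an
affine space, parametrized by products of root elements $\exp(c\,t^je_\alpha)$,
$\alpha>0$. Each of these is conjugate, by a fixed word, to $\exp(uy_X)$ with $u$
proportional to $c$. So each $h\in H$ is represented by a word $w(h)$ whose parameters
are affine functions on $H$.

Choose $\tau_0\in\F$ over the dense orbit, with $w(1)$ admissible at $p(\tau_0)$. Then
$h\mapsto\Phi^{w(h)}\tau_0$ is regular on a nonempty open subset of $H$. The fibres of
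the orbit map are cosets of a unipotent group, hence irreducible. By $(*)$ our map is
constant on them. It descends to a regular section $x\mapsto\tau_x\in\F$ over a dense
open set $O\subset p(\Omega_\lambda)$.

For any $x\in p(\Omega_\lambda)$ take a long sequence, and take $u$ such that
$w=w(u)$ is admissible at $x$ and $x\gamma(w)\in O$. Put
$$
\bar\tau_x=(\Phi^w)^{-1}\tau_{x\gamma(w)} .
$$
By $(*)$ this does not depend on $u$. It does not depend on the sequence either,
because two sequences can be concatenated and the extra parameters set to zero.
Fixing $u$ shows that $\bar\tau_x$ is regular in $x$. Adding a letter at the start of
the word shows that the image of $\bar\tau$ is stable under moves. So the image is all
of $\F$.
\end{proof}

Thus for every $g\in\Omega_\lambda$ a family of type $\lambda$ contains exactly one
$g$-module. We denote this module and its character by $\F(g)$. Every irreducible
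$g$-module arises from exactly one family. The functions $\F(g)(a)$, $a\in U$, are
regular on $\Omega_\lambda$. By normality they extend to $\overline\Omega_\lambda$.

A twist by $h\in T$ rescales the elements $X$, so it carries $\F$ to a family. The
$g$-module of that family depends regularly on $h$. By Lemma \ref{count} it is
constant, so families are stable under $T$. Since $M\ot J_\zeta$ is the twist of
$J_\zeta\ot M$ by $\zeta$, we obtain
\begin{equation}\label{flat}
\begin{gathered}
\F(\zeta g\zeta')=J_\zeta\ot\F(g)\ot J_{\zeta'},\\
v\,\F(g)(a)=\F(g)(\partial a),\qquad v'\,\F(g)(a)=\F(g)(\partial'a).
\end{gathered}
\end{equation}
Here $v,v'$ are the vector fields on $\Omega_\lambda$ defined by $\partial,\partial'$.

\subsection{Tensor products of families}

\begin{prop}\label{product}
Let $\F_1,\F_2$ be families of types $\lambda,\mu$. There are families $\G_k$ of type
$\lambda+\mu$ and positive integers $m_k$ such that, for all $g_1\in\Omega_\lambda$ and
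$g_2\in\Omega_\mu$,
\begin{equation}\label{mult}
[\F_1(g_1)\ot\F_2(g_2)]=\sum_km_k\,\G_k(g_1g_2).
\end{equation}
\end{prop}

\begin{proof}
The variety $\Omega_\lambda\times\Omega_\mu$ is a covering of an open part of the
convolution variety. So there is a point where $g_1g_2\in\Omega_{\lambda+\mu}$ and
multiplication is a local isomorphism. Define $\G_k$ and $m_k$ by (\ref{mult}) at this
point.

Let $d(a)$ be the difference of the two sides evaluated on $a\in U$. It is a regular
function on $\Omega_\lambda\times\Omega_\mu$. Consider the vector fields
$$
\tilde v=K^{-N}(g_2)\,v^{(1)}+v^{(2)}+\xi(g_2)\,v'^{(1)},
$$
where the superscript indicates the factor. By (\ref{der}) applied to $Z$,
multiplication sends $\tilde v$ to $v$. By (\ref{der}) and (\ref{flat}),
$\tilde v\,d(a)=d(\partial a)$. So all iterated derivatives of $d(a)$ along these
fields vanish at the chosen point. The fields $v$ generate a transitive Lie algebra
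on $\Omega_{\lambda+\mu}$. Hence $d(a)$ vanishes near the point, and therefore on its
connected component.

The maps $(g_1,g_2)\mapsto(\zeta g_1\zeta',\zeta'g_2)$ permute the components
transitively, and by (\ref{flat}) they preserve (\ref{mult}).
\end{proof}

Put $\F_1\F_2=\sum m_k\G_k$. This makes the free abelian group $\K$ on all families
into a ring. Associativity is seen by evaluating at a generic triple of loops.

The rescaling $x^\pm_{i,k}\mapsto c^{-k}x^\pm_{i,k}$ also carries a family $\F$ to a
family, denoted $\F^c$. This \emph{rotation} multiplies the points of the $z$-line
by $c$ and those of the $t$-line by $c^N$. ``Generic $c$'' will mean all but finitely
many $c$.

\begin{lemma}\label{cancel}
Let $\F_1,\dots,\F_k$ be distinct families and $\Y$ a family. For generic $c$ the
products $\F_j\Y^c$ are single families, and they are distinct. In particular, if
$x\in\K$ and $x\Y^c=0$ for generic $c$, then $x=0$.
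\end{lemma}

\begin{proof}
We may assume that the $\F_j$ have the same type. Let $U^\pm$ be generated by the
$E_i$, respectively the $F_i$. We claim that on a $g$-module they have the same image
as $U$ (compare \cite{Bo} for generic $q$). Indeed, $U^+$ contains $x^+_{i,k}$ and
$K_i^{-1}x^-_{i,k}$ for $k>0$ \cite[\S1.7]{BK}. So its image contains them for all
$k$. A $q$-commutator of $E_i$ and $K_i^{-1}F_i$ gives $K_i^{-2}$. Since $K_i^N$ is a
scalar and $N$ is odd, we get $K_i^{\pm1}$. For $U^-$ apply $\iota$.

Let $V_j=\F_j(g)$ and let $Y$ belong to $\Y$. Twist $Y$ by $E_i\mapsto bE_i$,
$F_i\mapsto b^{-1}F_i$, $0\le i\le n$. This is a rotation by a power of $b$ combined
with a twist by $T$. The image of $U$ on $\bigoplus V_j\ot Y$ then contains
$$
E_i\ot1+bK_i\ot E_i,\qquad bF_i\ot K_i^{-1}+1\ot F_i .
$$
At $b=0$ these operators generate $\prod_j{\rm End}(V_j\ot Y)$. Hence they do so for
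generic $b$. For generic $b$ the two loops also have no common singular point, so
their types add. Now use (\ref{mult}).
\end{proof}

\begin{prop}\label{comm}
The ring $\K$ is commutative.
\end{prop}

\begin{proof}
By Lemma \ref{diag}, families of types $\lambda,\mu$ commute if there are diagonal
loops $g_1\in\Omega_\lambda$, $g_2\in\Omega_\mu$ with $g_1g_2\in\Omega_{\lambda+\mu}$.
The last condition holds if $\dv g_1$ and $\dv g_2$ are both dominant at each common
point of their supports.

Let $\F$ have type $\lambda$, and write
$\deg\lambda=\alpha^\vee_{i_1}+\dots+\alpha^\vee_{i_m}$. Choose distinct points
$s_k,s'_k$ and put
$$
\mu_0=\sum_k\omega^\vee_{i_k}([s_k]-[s_k']),\qquad
\mu_1=\mu_0-\sum_k\alpha^\vee_{i_k}[s_k].
$$
These divisors are pointwise conjugate under the Weyl group, and their degrees are $0$
and $-\deg\lambda$. Let $\Y$ be the family of a module whose loop is diagonal with
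divisor $\mu_0$. We call $\Y$, or any rotation of it, a \emph{balancer} of $\F$. If
its singular points avoid those of $\F$, the type of $\F\Y$ contains a diagonal loop
with divisor $\lambda+\mu_1$.

Let $\Y'$ be any balancer whose singular points avoid those of $\F$. For generic $c$
it commutes with $\Y^c$ and with $\F\Y^c$, by the first paragraph. Thus
$(\Y'\F-\F\Y')\Y^c=0$. By Lemma \ref{cancel}, $\Y'$ commutes with $\F$.

Now let $\Y_1,\Y_2$ be generically rotated balancers of $\F_1,\F_2$. Then $\F_1\Y_1$
and $\F_2\Y_2$ commute by the first paragraph, since $\lambda_1$ and $\lambda_2$ are
dominant. So $(\F_1\F_2-\F_2\F_1)\Y_1\Y_2=0$, and we apply Lemma \ref{cancel} twice.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{main}
For every $g\in\Omega$ there is a bijection $D\mapsto V(g,D)$ from the set of divisors
$D$ with $\pi_*D=\lambda(g)$ onto the set of irreducible $g$-modules, with the
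following properties.

{\rm(a)} The class $[V(g_1,D_1)\ot V(g_2,D_2)]$ depends only on the product $g_1g_2$
and on the unordered pair $\{D_1,D_2\}$.

{\rm(b)} If $D_1$ and $D_2$ are separated, then
$$
V(g_1,D_1)\ot V(g_2,D_2)\cong V(g_1g_2,D_1+D_2).
$$
\end{theorem}

The coefficients of $D$ need not be dominant. For $g=1$, $D$ is the divisor of the
highest weight.

\begin{proof}
We shall label the families of type $\lambda$ bijectively by the divisors $D$ with
$\pi_*D=\lambda$, and put $V(g,D)=\F(g)$. Part (a) then follows from Propositions
\ref{product} and \ref{comm}. Note that these propositions already give
$[V\ot W]=[W\ot V]$ for modules with commuting loops.

\emph{Supports.} Let $V$ belong to $\F$. Let $\Sigma(\F)$ be the union of the orbits
that lie over the support of the type, or that contain a zero or a pole of a loop
weight of $V\ot V^*$. By Lemma \ref{count} it does not depend on $V$. We have
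$[V\ot Y\ot Y^*\ot V^*]=[Y\ot Y^*][V\ot V^*]$, because $Y\ot Y^*$ has trivial loop. So
$\Sigma(\F\Y)\subset\Sigma(\F)\cup\Sigma(\Y)$ whenever $\F\Y$ is a single family.

If $L=L(\Psi)$ belongs to $\F$, then $\dv\Psi$ is supported in $\Sigma(\F)$. Indeed,
take an orbit that meets $\dv\Psi$ and does not lie over the support of the type. By
(\ref{norm}) it contains a pole $a$ of some $\Psi_i$. By Lemmas \ref{poles} and
\ref{diag}, $A_{i,a}$ is a ratio of two loop weights of $L\ot L^*$.

\emph{Labels.} A \emph{counterweight} for $\F$, of type $\lambda$, is a family $\Y$
together with a divisor $\mu$ of degree $-\deg\lambda$ that is pointwise conjugate to
the type of $\Y$. A balancer with $\mu_1$ is an example. Call the pair $(\F,\Y)$
\emph{good} if $\Sigma(\F)\cap\Sigma(\Y)=\emptyset$ and $\F\Y$ is a single family. By
Lemma \ref{cancel}, a generic rotation of either member makes the pair good.

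For a good pair take a diagonal loop $g$ with divisor $\lambda+\mu$. Then
\begin{equation}\label{label}
(\F\Y)(g)=L(g,D+C),
\end{equation}
where $D$ is supported in $\Sigma(\F)$ and $C$ in $\Sigma(\Y)$. We have
$\pi_*D=\lambda$. The choice of $g$, which is unique up to $T_2$, does not matter.

We claim that $D$ depends only on $\F$, and $C$ only on $(\Y,\mu)$. Suppose that
$\F,\F',\Y,\Y'$ have pairwise disjoint sets $\Sigma$ and form four good pairs.
Evaluate $(\F\Y)(\F'\Y')=(\F\Y')(\F'\Y)$ at a diagonal loop with divisor
$\lambda+\lambda'+\mu+\mu'$. By Lemma \ref{diag} both sides are irreducible, and the
divisors add. Comparing the parts in $\Sigma(\F)$ and in $\Sigma(\Y)$ gives
$$
D(\F,\Y)=D(\F,\Y'),\qquad C(\F,\Y)=C(\F',\Y).
$$
Any two good pairs with a common member can be compared in this way with a third one,
using generic rotations for $\F'$ and $\Y'$. This proves the claim. We call $D=D(\F)$
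the label of $\F$. It is compatible with rotations.

\emph{Injectivity.} If $D(\F)=D(\F')$, then (\ref{label}) gives $\F\Y^c=\F'\Y^c$ for
generic $c$. So $\F=\F'$ by Lemma \ref{cancel}.

\emph{Surjectivity.} Let $\pi_*D=\lambda(g)$. By (A) there is a family $\F_0$ of this
type, with some label $D_0$. As $\pi_*(D-D_0)=0$, we have the module $L(1,D-D_0)$. Let
$\F_1$ be its family and write $\F_0\F_1=\sum m_k\G_k$. For a generic counterweight,
$$
\sum m_k\,\G_k\Y=(\F_0\Y)\F_1 .
$$
At the diagonal loop $g'$ used in (\ref{label}), the left side has the constituents
$L(g',D(\G_k)+C)$. The right side contains $L(g',D+C)$ by Lemma \ref{diag}. So some
$\G_k$ has label $D$.

\emph{Part (b).} Let $\F_1,\F_2$ have separated labels, and let $\Y_1,\Y_2$ be generic
counterweights. By Lemma \ref{diag}, $(\F_1\Y_1)(\F_2\Y_2)$ is a single family. Its
module at the appropriate diagonal loop has divisor $D_1+D_2+C_1+C_2$. The structure
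constants of $\K$ are nonnegative and a product of families is nonzero. So $\F_1\F_2$
and $\Y_1\Y_2$ are single families. They form a good pair, and the label of
$\F_1\F_2$ is $D_1+D_2$. The loops $g_1,g_2$ have no common singular point, so
(\ref{mult}) gives (b).
\end{proof}

\section{The $R$-matrices}

\subsection{Existence and the Yang-Baxter equation}

\begin{theorem}\label{rmat}
Let $V_j=V(g_j,D_j)$.

{\rm(a)} $V_1\ot V_2$ and $V_2\ot V_1$ have the same composition factors if and only
if $g_1g_2=g_2g_1$.

{\rm(b)} Let $V_1\ot V_2$ be irreducible, as it is when $D_1,D_2$ are separated. An
invertible $R_{12}$ with $R_{12}\Delta(a)=\Delta^{\rm op}(a)R_{12}$ on $V_1\ot V_2$
exists if and only if $g_1g_2=g_2g_1$. It is unique up to a scalar.

{\rm(c)} Let $g_1,g_2,g_3$ commute and let $V_1\ot V_2\ot V_3$ be irreducible, as it is
when the $D_j$ are pairwise separated. Then
$$
R_{12}R_{13}R_{23}=\varkappa\,R_{23}R_{13}R_{12},
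$$
where $\varkappa$ is a root of unity. If the $V_j$ belong to a set of modules of odd
dimension with commuting loops, parametrized algebraically by an irreducible variety,
then $\varkappa=1$.
\end{theorem}

\begin{proof}
The center acts on the two products by $g_1g_2$ and $g_2g_1$, so the condition is
necessary. Theorem \ref{main} and Schur's lemma give the rest of (a) and (b).

In (c), all reorderings of the triple product are irreducible by (a). Hence so are the
double products. Both sides of the equation intertwine the same two irreducible
modules, so they are proportional. Taking determinants gives $\varkappa^d=1$, where
$d=\dim V_1\ot V_2\ot V_3$.

If the parameters run over an irreducible variety $Y$, then $\varkappa$ is continuous
on the open subset of $Y^3$ where the triple product is irreducible. So it is
constant there. Exchanging $V_1$ and $V_2$ inverts $\varkappa$, by the uniqueness in
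(b). Thus $\varkappa^2=1$, and $\varkappa=1$ since $d$ is odd.
\end{proof}

Noncommuting loops are also covered by Theorem \ref{main}. Suppose that $D_1,D_2$ are
separated and $g_1g_2=g_2'g_1'$ with $\lambda(g_j')=\lambda(g_j)$. Then
\begin{equation}\label{hol}
V(g_1,D_1)\ot V(g_2,D_2)\cong V(g_2',D_2)\ot V(g_1',D_1).
\end{equation}
This is an affine counterpart of the holonomy $R$-matrices of \cite{KR}.

To see the relation with chiral Potts, take for $sl_2$ the loops of degree one
$$
g=\begin{pmatrix}k-xt&\beta\\ \alpha t&1-kxt\end{pmatrix},\qquad k\ne1,\quad\beta\ne0 .
$$
Two of them commute exactly when they have the same $x$, $\alpha/(1-k)$ and
$\beta/(1-k)$. These equations have the form of the curve in \cite{HS}.

Commuting families also exist outside type $A$. For $so_{2n}$ or $sp_{2n}$ let
$A(t)=A_++tA_-$, where $A_\pm\in{\rm Lie}\,B_\pm$ have the same diagonal part and
$\det A(1)\ne0$. For generic $u$ the Cayley transforms
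$$
g_u(t)=\big(u(1-t)+A(t)\big)\big(u(1-t)-A(t)\big)^{-1}
$$
lie in $\Omega$, and they commute. Their singular points lie on the curve
$\det(u(1-t)-A(t))=0$ and move with $u$. So Theorem \ref{rmat} applies to generic
values of $u$, with any labels supported over these points.

\subsection{Reducible tensor products}

If $V_1\ot V_2$ is reducible, an invertible intertwiner need not exist. The product of
two 2-dimensional representations of $sl_2$ at a pole of the six-vertex $R$-matrix is
an example. One can still ask for a nonzero intertwiner.

\begin{theorem}\label{res}
Let $g_1g_2=g_2'g_1'$ with $\lambda(g_j')=\lambda(g_j)$. Assume that $\g=sl_2$, or that
$\lambda(g_1g_2)=\lambda(g_1)+\lambda(g_2)$. Then for all labels $D_1,D_2$ there is a
nonzero homomorphism from the left side of {\rm(\ref{hol})} to the right side.

In particular, for arbitrary irreducible modules $V,W$ of $U_\ve\widehat{sl}_2$ at
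level zero, a nonzero intertwiner $V\ot W\to W\ot V$ exists if and only if their
central characters commute.
\end{theorem}

\begin{proof}
It suffices to approximate the given factorization by factorizations in which the type
of $g_1,g_1'$ is rotated by $c$ and that of $g_2,g_2'$ is unchanged, for a sequence
$c\to1$, $c\ne1$. Indeed, the rotated $D_1$ is then separated from $D_2$, and we have
the isomorphisms (\ref{hol}). By Proposition \ref{family} the characters of the four
factors converge to irreducible characters. So in suitable bases the representation
matrices converge. Normalize the isomorphisms to have norm one, and take a limit point.

Suppose that the types add. Let $g^c$ be the product of the rotated $g_1$ and of $g_2$.
Let $x^c$ be the part of $p(g^c)$ at the rotated singular points of $g_1$. The pairs
$(x^c,p(g^c))$ lie in convolution varieties which form a proper family over the
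$c$-line. Over $p(g_1g_2)$ the convolution variety has just one point, so
$x^c\to p(g_1')$. By the openness statement of section 2.2, $x^c$ comes from a loop
close to $g_1'$. Dividing $g^c$ on the right by this loop gives the remaining factor.

Now let $\g=sl_2$ and $A=\C[t,t^{-1}]$. Represent the loops by matrices over $A$ with
coprime entries, and put $f_j=\det g_j$. Consider the lattices
$$
L_0=A^2,\qquad L_1=g_1L_0,\qquad L_1'=g_2'L_0,\qquad L_2=g_1g_2L_0 .
$$
Then $L_0/L_1\cong L_1'/L_2\cong A/f_1$ and $L_0/L_1'\cong L_1/L_2\cong A/f_2$. Choose
a basis of $L_0$ with $L_1=\langle e_1,f_1e_2\rangle$. Add a generic constant multiple
of $e_1$ to $e_2$, and then a generic constant multiple of $f_1e_2$ to $e_1$. After
this, $e_2$ generates $L_0/L_1'$ and $e_1$ generates $L_1/L_2$. So for some $x,y\in A$
$$
L_1'=\langle e_1+xe_2,\ f_2e_2\rangle,\qquad L_2=\langle f_2e_1,\ ye_1+f_1e_2\rangle .
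$$
The inclusion $L_2\subset L_1'$ is equivalent to $xy\equiv f_1\pmod{f_2}$.

The multiplication map $(A/f_2)^2\to A/f_2$ is open, because its fibres all have the
same dimension. To check this in $\C[t]/t^b$, fix the valuation $i\le b$ of $x$. Then
$x$ has $b-i$ parameters, and $y$, if it exists, has $i$.

So when $f_1(t)$ is replaced by $f_1(t/c^N)$, the congruence has solutions close to
$(x,y)$. They define nearby lattices with the same inclusions. The new $f_1$ is prime
to $f_2$, so all four quotients remain cyclic. By the openness statement of section
2.2, applied to cosets on the other side, the new $L_1,L_1',L_2$ come from loops close
to $g_1,g_2',g_1g_2$. This gives the required factorizations.
\end{proof}

\section{Discussions}

Theorems \ref{rmat} and \ref{res} give the existence of intertwiners that Hakobyan and
Sedrakyan expected for cyclic modules. They give it for all types when the tensor
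product is irreducible, and for all irreducible modules in the $sl_2$ case. The route
differs from the one proposed in \cite{HS}. We use only the simple root factors of the
universal $R$-matrix and do not sum its full formal product. We also do not obtain
explicit Boltzmann weights.

Two points are left unproved. We expect that $\varkappa=1$ always in Theorem
\ref{rmat}(c). In general we have shown only that it is a root of unity, so that the
automorphisms ${\rm Ad}\,R_{jk}$ satisfy the Yang-Baxter equation exactly. In rank
greater than one we do not know whether a nonzero intertwiner exists for commuting
loops when the tensor product is reducible and the singularities of $g_1$ and $g_2$
partly cancel. The composition factors agree in that case too.

The restrictions on $N$, including the exclusion of even orders, are those under which
(A)--(C) are proved in \cite{BK}. We have not treated the remaining orders or the
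twisted algebras.

\begin{thebibliography}{99}
\bibitem{BKMS} V.~Bazhanov, R.~Kashaev, V.~Mangazeev, Yu.~Stroganov, Commun. Math.
Phys. 138 (1991) 393.
\bibitem{BS} V.~Bazhanov, Yu.~Stroganov, J. Stat. Phys. 59 (1990) 799.
\bibitem{BK} J.~Beck, V.~Kac, Finite-dimensional representations of quantum affine
algebras at roots of unity, J. Amer. Math. Soc. 9 (1996) 391; hep-th/9410189.
\bibitem{Bo} J.~Bowman, J. Algebra 316 (2007) 231.
\bibitem{Ch} V.~Chari, Braid group actions and tensor products, Int. Math. Res. Not.
(2002) 357; math/0106241.
\bibitem{CP} V.~Chari, A.~Pressley, Commun. Math. Phys. 142 (1991) 261.
\bibitem{Da} I.~Damiani, Ann. Sci. \'Ecole Norm. Sup. 31 (1998) 493.
\bibitem{DJMM} E.~Date, M.~Jimbo, K.~Miki, T.~Miwa, Commun. Math. Phys. 137 (1991) 133.
\bibitem{DJMM2} E.~Date, M.~Jimbo, K.~Miki, T.~Miwa, Publ. RIMS 27 (1991) 639.
\bibitem{DKP} C.~De~Concini, V.~Kac, C.~Procesi, Quantum coadjoint action, J. Amer.
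Math. Soc. 5 (1992) 151.
\bibitem{FR} E.~Frenkel, N.~Reshetikhin, Contemp. Math. 248 (1999) 163.
\bibitem{Ga} F.~Gavarini, The $R$-matrix action of untwisted affine quantum groups at
roots of 1, J. Pure Appl. Algebra 155 (2001) 41.
\bibitem{HS} T.~Hakobyan, A.~Sedrakyan, On the universal $R$-matrix of
$U_q\widehat{sl}_2$ at roots of unity, Commun. Math. Phys. 177 (1996) 157.
\bibitem{KR} R.~Kashaev, N.~Reshetikhin, Invariants of links with flat connections in
their complements II, math/0202212.
\bibitem{Ku} S.~Kumar, Kac-Moody groups, their flag varieties and representation
theory, Birkh\"auser, 2002.
\bibitem{LW} J.-H.~Lu, A.~Weinstein, J. Diff. Geom. 31 (1990) 501.
\bibitem{MY} E.~Mukhin, C.~Young, Trans. Amer. Math. Soc. 366 (2014) 4815.
\bibitem{Re} N.~Reshetikhin, Commun. Math. Phys. 170 (1995) 79.
\bibitem{Ta} V.~Tarasov, Cyclic monodromy matrices for $sl(n)$ trigonometric
$R$-matrices, Commun. Math. Phys. 158 (1993) 459; hep-th/9211105.
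\bibitem{Zhu} X.~Zhu, An introduction to affine Grassmannians and the geometric Satake
equivalence, IAS/Park City Math. Ser. 24 (2017) 59.
\end{thebibliography}

\end{document}
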